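\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HS}{\mathrm{HS}}

\title{Dimension reduction in bilipschitz invariant theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euclidean distortion of an orbit space $\R^d/G$ is defined using Hilbert spaces of arbitrary dimension, whereas applications need invariants with few coordinates.
We prove that these two demands are compatible for every group.
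If $G$ is a closed group of isometries of $\R^d$, then $\R^d/G$ embeds into Euclidean space of dimension $O_\epsilon(d\log d)$ with distortion within a factor $1+\epsilon$ of the smallest possible.
The bound is uniform in $G$ and sharp up to the logarithm.
We also show that the Euclidean distortion is determined to within the same factor by subsets of $d^{O_\epsilon(d)}$ points, and that little is lost by insisting on positive homogeneity.
The proof first rebuilds an optimal embedding from smooth pieces, one for each range of scales, with only $O(d)$ pieces active at any point.
It then fits all of these pieces into the same small set of coordinates.
\end{abstract}

\section{Introduction}

\subsection{Distortion and dimension}

Let $G$ be a closed, non-transitive subgroup of the group $\operatorname{E}(d)$ of isometries of $\R^d$.
Examples include the compact subgroups of $\operatorname{O}(d)$ and lattices of translations.
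The orbits $[x]:=G\cdot x$ are closed submanifolds, and
\[
\delta(x,y):=\min_{g\in G}\|x-gy\|
\]
defines a metric on the orbit space $\R^d/G$.
This space has dimension
\[
q:=d-\max_x\dim[x]\in\{1,\ldots,d\}.
\]
A $G$-invariant map $f$ into a Hilbert space descends to a map $f^\downarrow$ on $\R^d/G$.
Its \textbf{distortion} $\dist(f^\downarrow)$ is the ratio of its best upper and lower Lipschitz bounds.
The \textbf{Euclidean distortion} $c_2(X)$ of a metric space $X$ is the infimal distortion of a map from $X$ into a Hilbert space.

Bilipschitz invariant theory~\cite{CIM,BDMQV} seeks invariant feature maps through which Euclidean algorithms can be applied to data with symmetries.
The distortion of such a map governs the accuracy of these algorithms, and its target dimension governs their cost.
So far, the two have been controlled together only for special groups.

\begin{example}\
\label{ex.known}
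\begin{itemize}
\item[(a)]
\textit{Explicit optimal invariants.}
For planar rotations, for $G=\{\pm I\}$, and for finite reflection groups, $c_2(\R^d/G)$ is attained by explicit positively homogeneous maps with finitely many coordinates.
Cahill, Iverson, Mixon and Willey~\cite{CIMW} approximate these maps by linear images of max filter banks.
A few more families are solved in~\cite{BDMQV}.
\item[(b)]
\textit{Flat tori.}
If $G$ is a lattice, then $c_2(\R^d/G)$ is attained in finite dimension~\cite{HLVZ}.
The proof uses Fourier analysis on the torus.
\item[(c)]
\textit{General constructions.}
For finite $G\leq\operatorname{O}(d)$, a bank of $2d$ generic max filters is bilipschitz~\cite{CIMP,BT}.
For discrete $G$, Eriksson-Bique~\cite{EB} bounds both distortion and dimension in terms of $d$ alone.
For point clouds, sorting-based invariants can be compressed to nearly linear dimension~\cite{DWTLB}.
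None of these results compares the distortion obtained with $c_2(\R^d/G)$.
\end{itemize}
\end{example}

The authors of~\cite{CIMW} call for a universal approach to embeddings of optimal distortion.
In their Problem~6, they ask whether finitely many coordinates suffice for every closed $G\leq\operatorname{O}(d)$, and whether the embedding can be taken positively homogeneous.
We are not aware of a previous proof that finite-dimensional embeddings even \textit{approach} $c_2(\R^d/G)$.

The general theory of dimension reduction does not decide this.
The Johnson--Lindenstrauss lemma~\cite{JL} concerns finite sets.
Its extensions to doubling sets~\cite{BRS,GK} preserve a limited range of distances, or else replace the metric with a fractional power.
Some such concession is necessary: a recent preprint~\cite{OAI} answers a question of Lang and Plaut~\cite{LP} by constructing a doubling subset of Hilbert space with no bilipschitz embedding into any $\R^n$.

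\subsection{Main result}

We show that orbit spaces need no such concession.
Write
\[
\kappa_M:=\sup\big\{\,c_2(S):S\subseteq\R^d/G,\ 2\leq|S|\leq M\,\big\}\leq c_2(\R^d/G).
\]

\begin{theorem}[Main result]
\label{thm.main}
There is an absolute constant $C$ with the following property.
For every closed non-transitive $G\leq\operatorname{E}(d)$ and every $\epsilon\in(0,\frac12]$, there is a $G$-invariant map $h\colon\R^d\to\R^n$ with
\[
n\leq C\epsilon^{-4}\,q\log(d/\epsilon)
\qquad\text{and}\qquad
\dist(h^\downarrow)\leq(1+\epsilon)\,c_2(\R^d/G).
\]
In fact, $\dist(h^\downarrow)\leq(1+\epsilon)\kappa_M$ for $M=(d/\epsilon)^{Cq/\epsilon}$.
\end{theorem}

Any continuous injection $\R^d/G\to\R^n$ requires $n\geq q$.
Thus, for every group, nearly optimal distortion costs only a logarithmic factor more coordinates than merely separating orbits.
There is no dependence on the order of $G$ or on the shape of its orbits.

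As a result, every upper bound on a Euclidean distortion is automatically a low-dimensional bound.
For instance, by~\cite{ART}, every $d$-dimensional flat torus embeds in dimension $O(d\log d)$ with distortion $O(\sqrt{d\log d})$.
Likewise, unlabeled clouds of $N$ points in $\R^k$ embed with nearly optimal distortion in dimension $O_\epsilon(Nk\log(Nk))$.

It was known that $\kappa_M\to c_2(\R^d/G)$ as $M\to\infty$ (see Proposition~31 in~\cite{CIM}).
Theorem~\ref{thm.main} supplies a rate that is uniform in $G$.
It also goes a long way toward the question of homogeneity.

\begin{corollary}\
\label{cor.main}
\begin{itemize}
\item[(a)]
With $M$ as in Theorem~\ref{thm.main}, we have $\kappa_M\leq c_2(\R^d/G)\leq(1+\epsilon)\kappa_M$.
In particular, there is an algorithm that computes $c_2(\R^d/G)$ to any prescribed accuracy, given a finite group $G\leq\operatorname{O}(d)$ of matrices with algebraic entries.
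\item[(b)]
For every closed $G\leq\operatorname{O}(d)$ and $\epsilon>0$, there is a positively homogeneous $G$-invariant map $h\colon\R^d\to\R^n$ with
\[
n=O_\epsilon(q\log(2d))
\qquad\text{and}\qquad
\dist(h^\downarrow)\leq(1+\epsilon)\sqrt{c_2(\R^d/G)^2+2}.
\]
\end{itemize}
\end{corollary}

\subsection{Ladders and proof of main result}
\label{sec.ladders}

An optimal embedding may be rough at every point and every scale, so we do not try to compress it directly.
We first replace it with a better organized one.

Until Section~\ref{sec.cor}, fix $\epsilon\leq\frac1{100}$ and put
\[
\ell:=\lceil10/\epsilon\rceil,
\qquad
\eta:=(\epsilon/d)^{C_0},
\qquad
M:=\eta^{-\ell q},
\qquad
\kappa:=\kappa_M,
\]
where $C_0$ is a large absolute constant.
By Bourgain's theorem~\cite{Bou}, every $M$-point metric space has Euclidean distortion $O(\log M)$.
We may therefore choose $C_0$ so that $\eta$ is smaller than any absolute constant we need, and so that
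\begin{equation}
\label{eq.small}
\max\{d,\kappa,1/\epsilon\}\leq\eta^{-1/10}.
\end{equation}
We write $O(t)$ for a scalar, vector or operator whose norm is at most $t$ times an absolute constant that does not depend on $C_0$.
Derivatives are measured in operator norm unless marked otherwise.
We write $B(x,t)$ for the closed Euclidean ball and $U(x,t):=\{z:\delta(x,z)\leq t\}$ for its orbit.

Given a top scale $r_0>0$, put $r_j:=\eta^{\ell j}r_0$ for $j\in\mathbb{Z}$.
We say a pair $x,y$ is \textbf{$j$-good} if
\[
\eta^{-2}r_{j+1}\leq\delta(x,y)\leq\eta^6r_j.
\]
A \textbf{ladder} is a sequence $F_0,F_1,\ldots$ of $G$-invariant $C^1$ maps from $\R^d$ into Hilbert spaces such that
\begin{itemize}
\item[(L1)]
$\|F_j\|\leq\eta^4r_j$ everywhere, $DF_j$ is $\frac1{2r_{j+1}}$-Lipschitz, and $F_j(x)\perp F_j(y)$ whenever $\delta(x,y)\geq r_j$,
\item[(L2)]
for each $x$, the map $F_j$ vanishes on $B(x,r_{j+1})$ for all but at most $9d$ indices $j$,
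\item[(L3)]
$\sum_j\|DF_j(x)v\|^2\leq(1+\epsilon)\|v\|^2$ for all $x$ and $v$, and
\item[(L4)]
$\sum_{i\leq j}\|F_i(x)-F_i(y)\|^2\geq(1-\epsilon)\,\delta(x,y)^2/\kappa^2$ for every $j\geq0$ and every $j$-good pair $x,y$.
\end{itemize}
Note that by (L1), the derivative of $F_{<j}:=(F_0,\ldots,F_{j-1})$ is $r_j^{-1}$-Lipschitz.
The crucial property is (L2).
Each scale introduces a small error and there are infinitely many scales, but (L2) allows at most $9d$ of these errors at any one point.

\begin{theorem}
\label{thm.ladder}
For every $r_0>0$, there exists a ladder.
\end{theorem}

\begin{lemma}
\label{lem.compress}
There is $m=O(\epsilon^{-2}\ell q\log(1/\eta))$ with the following property.
For every ladder, there is a $G$-invariant $(1+2\epsilon)$-Lipschitz map $f\colon\R^d\to\R^m$ such that
\[
\|f(x)-f(y)\|\geq(1-2\epsilon)\,\delta(x,y)/\kappa
\]
whenever $x,y$ is $j$-good for some $j\geq0$.
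\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Fix $a\in\{1,\ldots,\ell\}$.
For each $J\in\mathbb{N}$, apply Theorem~\ref{thm.ladder} and Lemma~\ref{lem.compress} with $r_0=\eta^{a-\ell J}$, and translate the resulting map so that it vanishes at $0$.
By Arzel\`a--Ascoli, a subsequence converges as $J\to\infty$ to an invariant $(1+2\epsilon)$-Lipschitz map $f^{(a)}\colon\R^d\to\R^m$.
This limit satisfies the lower bound in Lemma~\ref{lem.compress} whenever
\[
\log_\eta\delta(x,y)-a\in[6,\ell-2]+\ell\mathbb{Z}.
\]
For two distinct orbits, this condition fails for at most $8$ values of $a$.
Hence $h:=(f^{(1)},\ldots,f^{(\ell)})$ satisfies
\[
\dist(h^\downarrow)\leq\frac{1+2\epsilon}{(1-2\epsilon)\sqrt{1-8/\ell}}\cdot\kappa\leq(1+5\epsilon)\kappa.
\]
Its target dimension is $\ell m$.
Replacing $\epsilon$ with $\epsilon/50$ gives the result.
\end{proof}

Several ingredients come from earlier work.
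Truncating, projecting and gluing local embeddings at a single scale follows~\cite{BRS,GK}, and the local lemma is used as in~\cite{NN}.
Placing each new scale in the normal space of the previous ones is an idea of Nash~\cite{Nash}, which Tao~\cite{Tao} brought to multiscale metric embeddings.
Our count of scales is in the spirit of~\cite{CN,EB} and uses a version of Gromov's critical point lemma~\cite{Gro}.
The main new point is Theorem~\ref{thm.ladder}, which passes from one scale to the next with almost no loss in distortion.

Our results do not settle the exact form of the questions in~\cite{CIMW}, and our maps are not linear images of max filter banks.
The following problems remain.

\begin{problem}\
\begin{itemize}
\item[(a)]
Can one take $\epsilon=0$ in Theorem~\ref{thm.main} if $n$ may depend on $G$?
Can the term $+2$ be removed from Corollary~\ref{cor.main}(b)?
\item[(b)]
Is the factor $\log d$ necessary?
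\item[(c)]
For which groups can a map as in Theorem~\ref{thm.main} be evaluated in polynomial time?
\end{itemize}
\end{problem}

\subsection{Roadmap}

Section~\ref{sec.compress} proves Lemma~\ref{lem.compress}.
Section~\ref{sec.count} shows that, as seen from any one point, the orbit space changes in the relevant ways at only $O(d)$ scales.
We use this in Section~\ref{sec.build} to prove Theorem~\ref{thm.ladder}, and we derive Corollary~\ref{cor.main} in Section~\ref{sec.cor}.

\section{Compressing a ladder and proof of Lemma~\ref{lem.compress}}
\label{sec.compress}

We begin with three standard facts.

\begin{lemma}\
\label{lem.basic}
\begin{itemize}
\item[(a)]
A $t$-separated subset of a ball of radius $s$ in $\R^d/G$ has at most $(1+2s/t)^q$ points.
\item[(b)]
The derivative of a $G$-invariant $C^1$ map has rank at most $q$.
\item[(c)]
Every $1$-Lipschitz map from a subset of $\R^d/G$ into a Hilbert space has a $1$-Lipschitz extension to $\R^d/G$.
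\end{itemize}
\end{lemma}

\begin{proof}
The tangent space of $[y]$ at $y$ is the image of the Lie algebra of $G$ under a linear map that depends affinely on $y$.
Hence the points $y$ whose orbits have codimension $q$ are dense.
The derivative of an invariant map annihilates this tangent space, so (b) follows by continuity.

For (a), we may center the ball at such a point $y$, at the price of an arbitrarily small increase in $s$.
If $\|x-y\|=\delta(x,y)$, then $x-y$ is normal to $[y]$ at $y$.
The separated set therefore lifts to a $q$-dimensional Euclidean ball, where the usual volume bound applies.

For (c), lift the map to an invariant subset of $\R^d$.
Given $x$, Kirszbraun's theorem provides a value at $x$ that is compatible with every point of this subset.
This extends the original map to $[x]$.
Repeat along a dense sequence and extend by continuity.
\end{proof}

Fix a smooth radial probability density $\varphi$ supported in $B(0,1)$ such that
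\[
\int|\partial_v\varphi|=O(d),
\qquad
\int|\partial_v\partial_w\varphi|=O(d^2)
\]
for all unit vectors $v,w$.
(Convolve any smooth radial density supported in $B(0,\frac13)$ twice with the uniform distribution on that ball.)
Put $\varphi_t:=t^{-d}\varphi(\cdot/t)$.
Since $\varphi$ is radial, convolution with $\varphi_t$ preserves $G$-invariance.

\begin{proof}[Proof of Lemma~\ref{lem.compress}]
We construct smooth invariant maps $h_0,h_1,\ldots\colon\R^d\to\R^m$ with $\|h_j\|\leq2\eta^4r_j$, and we put $f_j:=\sum_{i<j}h_i$.
Let $N_j(x)\leq9d$ count the indices $i<j$ for which $F_i$ does not vanish identically on $B(x,r_{i+1})$.
We maintain two properties: $Df_j$ is $\eta^{-2}r_j^{-1}$-Lipschitz, and for every unit vector $v$,
\begin{equation}
\label{eq.induct}
\begin{aligned}
\|Df_j(x)v\|^2&\leq(1+\epsilon)^2\|DF_{<j}(x)v\|^2+C_1\eta N_j(x),\\
\|Df_j(x)v\|^2&\geq(1-\epsilon)^2\|DF_{<j}(x)v\|^2-C_1\eta N_j(x),
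\end{aligned}
\end{equation}
where $C_1$ is absolute.
Both hold for $f_0=0$.
By (L3) and~\eqref{eq.small}, they imply $\|Df_j\|\leq1+2\epsilon$.

Suppose $f_j$ is given.
Rescale the domain and the targets so that $r_j=1$, and write $r:=r_{j+1}=\eta^\ell$ and $F:=F_j$.
By (L3), $F$ is $2$-Lipschitz.

\medskip
\noindent
\textit{Step 1: An approximate normal projection.}
Write $A_x:=Df_j(x)$ and
\[
P(x):=(I+\eta^{-2}A_xA_x^\top)^{-1}.
\]
This symmetric matrix is an invariant function of $x$.
The singular value decomposition of $A_x$ shows that $\|P(x)\|\leq1$ and $\|P(x)A_x\|\leq\eta$.
By Lemma~\ref{lem.basic}(b), $P(x)$ is the identity on a subspace of dimension at least $m-q$.
Finally,
\[
P(x)-P(y)=\eta^{-2}P(x)\big((A_y-A_x)A_y^\top+A_x(A_y-A_x)^\top\big)P(y),
\]
so $P$ is $2\eta^{-3}$-Lipschitz.

\medskip
\noindent
\textit{Step 2: Random projection on a net.}
Let $\mathcal{N}$ be a maximal $\eta^4r$-separated subset of $\R^d/G$.
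A ball of radius $3$ contains at most $N:=(10\eta^{-4-\ell})^q$ of its points.
We claim there is $\xi\colon\mathcal{N}\to\R^m$ with the following property.
Whenever $z_1,\ldots,z_4\in\mathcal{N}$ lie within distance $1$ of $z\in\mathcal{N}$ and $e_1,\ldots,e_4\in\{-1,0,1\}$, the vectors $w:=\sum_ie_iF(z_i)$ and $\hat w:=\sum_ie_i\xi(z_i)$ satisfy
\begin{equation}
\label{eq.jl}
(1-\epsilon)\|w\|\leq\|P(z)\hat w\|\leq\|\hat w\|\leq(1+\epsilon)\|w\|.
\end{equation}

To see this, let the coordinates of $\xi$ be independent centered Gaussian processes with covariance $\langle F(z),F(z')\rangle/m$.
Then $\hat w$ has distribution $N(0,\|w\|^2I/m)$.
Since $q\leq\epsilon m/2$, the standard tail bounds for chi-squared variables show that each instance of~\eqref{eq.jl} fails with probability at most $2e^{-c\epsilon^2m}$, where $c>0$ is absolute.
The event $\mathcal{E}_z$ that some instance at $z$ fails thus has probability at most $p:=2(3N)^4e^{-c\epsilon^2m}$.
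By the orthogonality in (L1), $\mathcal{E}_z$ is independent of the family of all $\mathcal{E}_{z'}$ with $\delta(z,z')>3$.
Our choice of $m$ gives $ep(N+1)\leq1$, so by the Lov\'asz local lemma~\cite{AS}, any finite collection of these events can be avoided simultaneously.
The conditions~\eqref{eq.jl} are closed and bound each $\xi(z)$, so a diagonal argument proves the claim.

\medskip
\noindent
\textit{Step 3: Smoothing.}
Extend $\xi$ to an invariant Borel function on $\R^d$ by giving it the value at a nearest net point, and put
\[
\hat h:=P\xi,
\qquad
h_j:=\varphi_{\eta r}*\hat h.
\]
By~\eqref{eq.jl} and (L1), we have $\|\xi\|\leq2\eta^4$.
For $\|x-y\|\leq\frac12$, we have $\xi(y)-\xi(x)=O(\|x-y\|+\eta^4r)$, and Step~1 gives
\begin{equation}
\label{eq.hhat}
\hat h(y)-\hat h(x)=P(x)\big(\xi(y)-\xi(x)\big)+O(\eta\|x-y\|).
\end{equation}
In particular, $\hat h$ oscillates by $O(\eta r)$ on balls of radius $\eta r$.
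It follows that $h_j=\hat h+O(\eta r)$ and that $Dh_j$ is $O(d^2/(\eta r))$-Lipschitz.
Thus $Df_{j+1}$ is $\eta^{-2}r^{-1}$-Lipschitz.

Now fix $x$ and a unit vector $v$.
Put $t:=\eta^3r$ and $\zeta:=(\xi(x+tv)-\xi(x))/t$.
For $x'\in B(x,\eta r)$, (L1) gives
\[
F(x'+tv)-F(x')=t\,DF(x)v+O(\eta t),
\]
and this remains true when both arguments are moved to their nearest net points.
The four-term case of~\eqref{eq.jl} therefore gives $\xi(x'+tv)-\xi(x')=t\zeta+O(\eta t)$.
We apply~\eqref{eq.hhat}, average over $x'$, and use the Lipschitz bound on $Dh_j$ to obtain
\[
Dh_j(x)v=\frac{h_j(x+tv)-h_j(x)}{t}+O(\eta)=P(x)\zeta+O(\eta).
\]
Step~1 and the two-term case of~\eqref{eq.jl} now give $\langle Df_j(x)v,Dh_j(x)v\rangle=O(\eta)$ and
\[
(1-\epsilon)\|DF(x)v\|-O(\eta)\leq\|Dh_j(x)v\|\leq(1+\epsilon)\|DF(x)v\|+O(\eta).
\]
If $F$ vanishes on $B(x,r)$, then $h_j$ vanishes near $x$ and there is no error at all.
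This proves~\eqref{eq.induct} for $j+1$.

\medskip
\noindent
\textit{Step 4: Conclusion.}
The series $f:=\sum_jh_j$ converges uniformly, and $f$ is $(1+2\epsilon)$-Lipschitz.
Take a $j$-good pair, represented so that $\|x-y\|=\delta(x,y)=:s$, and use the normalization and notation of stage $j$.
The terms $h_i$ with $i>j$ contribute $O(\eta s)$ to $f(y)-f(x)$.
By the Lipschitz bound on $Df_j$ and by~\eqref{eq.hhat},
\[
f(y)-f(x)=A_x(y-x)+P(x)\big(\xi(y)-\xi(x)\big)+O(\eta s).
\]
The first two terms have inner product $O(\eta s^2)$.
Also, $F_{<j}(y)-F_{<j}(x)=DF_{<j}(x)(y-x)+O(\eta s)$.
Hence~\eqref{eq.induct} and~\eqref{eq.jl} give
\[
\|f(y)-f(x)\|^2\geq(1-\epsilon)^2\sum_{i\leq j}\|F_i(y)-F_i(x)\|^2-O(d\eta s^2).
\]
By (L4) and~\eqref{eq.small}, this is at least $(1-2\epsilon)^2s^2/\kappa^2$.
\end{proof}

\section{Counting scales}
\label{sec.count}

As we zoom in on a point of an orbit space, new Euclidean directions can appear, and nearby features such as a cone point or a short loop can pass out of view.
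In this section, we show that each of these happens only $O(d)$ times.

\subsection{Splitting rank}

For $t>0$, the \textbf{splitting rank} $k_t(x)\in\{0,\ldots,d\}$ is the largest $k$ for which there is an invariant $C^1$ map $u\colon\R^d\to\R^k$ such that
\[
Du(x)Du(x)^\top\succeq I
\qquad\text{and}\qquad
Du\text{ is }t^{-1}\text{-Lipschitz}.
\]
It is an invariant function of $x$, and it is nonincreasing in $t$.
Replacing $u$ with $2u$ shows that
\begin{equation}
\label{eq.transfer}
k_{t/2}(y)\geq k_t(x)
\qquad\text{whenever}\qquad
\delta(x,y)\leq t/2.
\end{equation}

\subsection{Critical scales}

We say $s>0$ is a \textbf{critical scale} for $x$ if the convex hull of $[x]\cap B(x,3s)$ contains a point $z$ with $\delta(x,z)\geq s/2$.
This property depends only on the orbit of $x$.

\begin{lemma}
\label{lem.critical}
If $s_1,\ldots,s_N$ are critical scales for $x$ with $s_{i+1}\geq648\,d\,s_i$ for every $i$, then $N\leq3d$.
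\end{lemma}

\begin{proof}
Let $z_i$ witness $s_i$, and let $x+v_i$ be a point of $[z_i]$ nearest to $x$.
Then $\|v_i\|=\delta(x,z_i)\in[s_i/2,3s_i]$.
The point $z_i$ is a convex combination of points of $[x]$ within distance $6s_i$ of $z_i$.
Hence $x+v_i$ is a convex combination of points of $[x]\cap B(x,9s_i)$.

Next, $x$ is a point of $[x]$ nearest to $x+v_j$.
For every $x'\in[x]$, expanding $\|x+v_j-x'\|^2\geq\|v_j\|^2$ gives $\langle v_j,x'-x\rangle\leq\frac12\|x'-x\|^2$.
Taking a convex combination, we get $\langle v_j,v_i\rangle\leq\frac{81}2s_i^2$.
Thus the Gram matrix $(t_{ij})$ of the unit vectors $v_i/\|v_i\|$ satisfies
\[
t_{ij}\leq162\,s_i/s_j\leq\theta:=\tfrac1{4d}
\qquad(i<j).
\]
For $t\in[-1,\theta]$, we have $t^2\leq\theta-(1-\theta)t$.
Since the Gram matrix is positive semidefinite, $\sum_{i\neq j}t_{ij}\geq-N$.
Since it has trace $N$ and rank at most $d$, we conclude that
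\[
\frac{N^2}{d}\leq\sum_{i,j}t_{ij}^2\leq2N+\theta N^2,
\]
and so $N\leq8d/3$.
\end{proof}

Call an index $j\geq0$ \textbf{quiet} at $x$ if
\[
j\geq1,
\qquad
k_{r_{j+1}}(x)=k_{r_{j-4}}(x),
\qquad\text{and}\qquad
x\text{ has no critical scale in }[r_{j+1},\eta r_j].
\]

\begin{lemma}
\label{lem.quiet}
For each $x$, all but at most $9d$ indices are quiet at $x$.
\end{lemma}

\begin{proof}
The first condition fails once.
The sequence $k_{r_j}(x)$ is nondecreasing in $j$ and increases at most $d$ times, so the second condition fails at most $5d$ times.
Scales from different intervals $[r_{j+1},\eta r_j]$ differ by a factor of at least $1/\eta\geq648d$, so the third fails at most $3d$ times by Lemma~\ref{lem.critical}.
\end{proof}

\section{Building a ladder and proof of Theorem~\ref{thm.ladder}}
\label{sec.build}

We construct $F_0,F_1,\ldots$ in turn.
On a small ball, the map $F_{<j}$ built so far is nearly affine, and it has already spent part of the Lipschitz budget in certain directions.
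The next lemma shows that the orbit space nearly splits along these directions.
This lets us embed the other factor independently.

\subsection{Splitting off Euclidean directions}

\begin{lemma}
\label{lem.split}
Let $u\colon\R^d\to\R^k$ be invariant and $C^1$.
Suppose $u(y)=0$, the matrix $Q:=Du(y)$ has orthonormal rows, and $Du$ is $2\eta^{-1}$-Lipschitz.
Put $\Pi:=I-Q^\top Q$ and $R:=\eta^3$.
Then each $x\in U(y,1000R)$ has a unique nearest point $\pi(x)$ in $u^{-1}(0)$, the map $\pi$ is equivariant, and $\|\pi(x)-x\|\leq\delta(x,y)$.
Furthermore,
\begin{itemize}
\item[(a)]
for $x,x'\in B(y,1000R)$ and $v:=x'-x$,
\[
u(x')-u(x)=Qv+O(\eta\|v\|),
\qquad
\pi(x')-\pi(x)=\Pi v+O(\eta\|v\|),
\]
\item[(b)]
for $x,x'\in U(y,100R)$,
\[
\|u(x')-u(x)\|^2+\delta(\pi(x),\pi(x'))^2=(1+O(\eta))\,\delta(x,x')^2.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The set $u^{-1}(0)$ is closed and invariant, and it contains $[y]$.
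So nearest points exist, and they lie within $\delta(x,y)$ of $x$.
On $B(y,2000R)$ we have $Du=Q+O(\eta^2)$, which gives the first part of (a).

Let $z,z'$ be any nearest points to $x,x'\in B(y,1000R)$, and put $c:=z'-z$.
Since $u(z)=u(z')$, we have $Qc=O(\eta\|c\|)$.
There are Lagrange multipliers $\mu,\mu'=O(R)$ with $x-z=Du(z)^\top\mu$ and $x'-z'=Du(z')^\top\mu'$.
Subtracting gives
\[
v-c=Du(z)^\top(\mu'-\mu)+O(\eta\|c\|).
\]
Hence $\mu'-\mu=O(\|v\|+\|c\|)$.
Since $\Pi Du(z)^\top=O(\eta)$, we get $\Pi(v-c)=O(\eta\|v\|+\eta\|c\|)$.
Together with the bound on $Qc$, this yields $c=\Pi v+O(\eta\|v\|)$.
Taking $x=x'$ gives uniqueness, which in turn gives equivariance.
This also finishes (a).

By (a), $\|u(x')-u(x)\|^2+\|\pi(x')-\pi(x)\|^2=(1+O(\eta))\|x'-x\|^2$ on $B(y,1000R)$.
For (b), move $x$ into $B(y,100R)$.
Choosing the representative $x'$ that minimizes $\|x'-x\|$ gives the upper bound.
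Choosing one that minimizes $\|\pi(x')-\pi(x)\|$ gives the lower bound.
Both representatives lie in $B(y,700R)$.
\end{proof}

\subsection{The construction}

Suppose $F_0,\ldots,F_{j-1}$ have been built by the procedure below and satisfy (L1).
Suppose also that
\[
\lambda_j(x):=\max\{1,\|DF_{<j}(x)\|^2\}
\]
is at most $2$ everywhere.
(For $j=0$, we take $F_{<0}=0$.)
Rescale so that $r_j=1$, and put
\[
R:=\eta^3,
\qquad
\rho:=r_{j+1}/\eta=\eta^{\ell-1}.
\]

\medskip
\noindent
\textit{A partition of unity.}
Let $\mathcal{P}\subseteq\R^d$ represent a maximal $\frac R2$-separated subset of $\R^d/G$.
For $p\in\mathcal{P}$, put
\[
t_p(x):=(1-\delta(x,p)/R)_+,
\qquad
\omega:=(t_p^d)_{p\in\mathcal{P}},
\qquad
\chi=(\chi_p)_{p\in\mathcal{P}}:=\omega/\|\omega\|.
\]
At each $x$, at most $5^d$ of the $t_p$ are nonzero, and $\|\omega\|\geq2^{-d}$.
H\"older's inequality then gives
\[
\sum_{p:\,t_p>0}t_p^{2d-2}\leq5\|\omega\|^{2-2/d}\leq20\|\omega\|^2.
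\]
Hence $\|D\omega\|\leq5d\|\omega\|/R$ almost everywhere.
So $\chi$ is invariant and $(5d/R)$-Lipschitz, $\sum_p\chi_p^2=1$, and $\chi_p$ is supported in $U(p,R)$.

\medskip
\noindent
\textit{A wrapping map.}
On a given Hilbert space, let $\gamma$ be the centered Gaussian process whose covariance is the inner product.
Define $W(z):=\eta^5(e^{\mathrm{i}\gamma(z)/\eta^5}-1)\in L^2$, where we view $L^2$ as a real Hilbert space.
Then $W(0)=0$, $\|W\|\leq\sqrt2\,\eta^5$, and
\[
\|W(z)-W(z')\|^2=2\eta^{10}\big(1-e^{-\|z-z'\|^2/(2\eta^{10})}\big).
\]
Thus $W$ is $1$-Lipschitz, and it preserves distances of size $O(\eta^6)$ up to a factor $1-O(\eta)$.
Its derivative is everywhere a linear isometry and is $O(\eta^{-5})$-Lipschitz.

\medskip
\noindent
\textit{The local maps.}
Fix $p\in\mathcal{P}$.
We make four choices, and we suppress their dependence on $p$ where possible.

\begin{enumerate}
\item
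\textit{The center.}
Choose $y\in U(p,2R)$ with $k_{r_{j+1}}(y)=k_{r_j}(y)$ if there is such a point, and otherwise put $y:=p$.
Note that $U(p,2R)\subseteq U(y,4R)$.
Write $A:=DF_{<j}(y)$.

\item
\textit{The splitting.}
Let $u^*$ witness $k_{r_j}(y)$, and put $T:=(F_{<j},u^*)$.
Let $k$ be the number of singular values of $DT(y)$ that are at least $\eta$, and let the rows of $Q$ be the corresponding right singular vectors.
There is a linear map $L$ with $\|L\|\leq\eta^{-1}$ and $L\,DT(y)=Q$.
Then $u:=L(T-T(y))$ satisfies the hypotheses of Lemma~\ref{lem.split}, which provides $\Pi$ and $\pi$.
By construction,
\begin{equation}
\label{eq.rank}
k_{r_j}(y)\leq k\leq k_{\eta^2r_j}(y),
\qquad
\|A\Pi\|\leq\eta.
\end{equation}

\item
\textit{The Euclidean factor.}
Call $p$ \textbf{fresh} if $j=0$ or $k_{\eta^2r_j}(y)>k_{r_{j-3}}(y)$.
Put $S:=QA^*AQ^\top$.
If $p$ is fresh, let $\Lambda$ be the square root of the positive part of $I-S$.
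Otherwise let $\Lambda:=0$.
In both cases,
\begin{equation}
\label{eq.budget}
S+\Lambda^2\preceq\lambda_j(y)I.
\end{equation}

\item
\textit{The other factor.}
By Lemma~\ref{lem.basic}(a), a maximal $\rho$-separated set of orbits in $U(y,10R)$ has at most $M$ points, so it embeds in Hilbert space with distortion at most $\kappa$.
By Lemma~\ref{lem.basic}(c), there is then an invariant $1$-Lipschitz Hilbert-valued map $f$ on $\R^d$ with
\[
\|f(z)-f(z')\|\geq\delta(z,z')/\kappa-4\rho
\qquad\forall\,z,z'\in U(y,10R).
\]
Let $\Theta(z):=(1-200\rho/\|z\|)_+\,z$ denote soft thresholding, which is $1$-Lipschitz and moves points by at most $200\rho$.
For $x\in U(p,2R)$, we have $\pi(x)\in U(y,8R)$, and we put
\[
a(x):=\Theta\big(f(\pi(x))-f(y)\big).
\]
\end{enumerate}

Finally, we define $H_p$ on $U(p,2R)$, and then $\hat F$ and $F_j$ on $\R^d$, by
\[
H_p:=\big(W\circ a,\ W\circ\Lambda u\big),
\qquad
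\hat F:=(\chi_pH_p)_{p\in\mathcal{P}},
\qquad
F_j:=\varphi_\rho*\hat F.
\]
All of these maps are invariant.
We record two estimates for later use.
First, if $x\in B(y,4R)$ and $\|v\|\leq R$, then~\eqref{eq.rank} and the Lipschitz bound on $DF_{<j}$ show that
\begin{equation}
\label{eq.coarse}
F_{<j}(x+v)-F_{<j}(x)
\quad\text{and}\quad
DF_{<j}(x)v
\quad\text{both equal}\quad
AQ^\top Qv+O(\eta\|v\|).
\end{equation}
Second, $\|H_p\|\leq2\eta^5$ and $\chi$ is $5d\eta^{-3}$-Lipschitz.
So for all $x$ and all $\|v\|\leq R$,
\begin{equation}
\label{eq.glue}
\|\hat F(x+v)-\hat F(x)\|
=\bigg(\sum_p\chi_p(x)^2\,\|H_p(x+v)-H_p(x)\|^2\bigg)^{1/2}+O(\eta\|v\|).
\end{equation}

\subsection{Proof of Theorem~\ref{thm.ladder}}

\begin{proof}
\textit{Step 1: Property (L1) holds, and $\lambda_{j+1}\leq\lambda_j+O(\eta)$.}
Suppose $\chi_p(x)\neq0$ and $\|v\|\leq R$.
After applying a group element, we may assume $x\in B(y,4R)$.
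By Lemma~\ref{lem.split}(a),
\[
\|H_p(x+v)-H_p(x)\|^2\leq\|\Pi v\|^2+\|\Lambda Qv\|^2+O(\eta\|v\|^2).
\]
We combine this with~\eqref{eq.budget}, \eqref{eq.coarse} and $\lambda_j(y)=\lambda_j(x)+O(\eta)$, and then average over $p$ using~\eqref{eq.glue}.
The result is
\[
\|DF_{<j}(x)v\|^2+\|\hat F(x+v)-\hat F(x)\|^2\leq(\lambda_j(x)+O(\eta))\|v\|^2.
\]
Both $DF_{<j}$ and $\lambda_j$ vary by $O(\eta)$ on balls of radius $\rho$.
By Jensen's inequality, the same estimate therefore holds with $F_j$ in place of $\hat F$.
Letting $v\to0$ gives $\lambda_{j+1}\leq\lambda_j+O(\eta)$.

The last display also shows that $\hat F$ is $2$-Lipschitz.
Hence $F_j=\hat F+O(\rho)$, and the Lipschitz constant of $DF_j$ is $O(d/\rho)\leq\frac1{2r_{j+1}}$.
Moreover, $\|F_j\|\leq2\eta^5$, and the $p$th component of $F_j$ is supported in $U(p,2R)$.
This gives (L1).

\medskip
\noindent
\textit{Step 2: If $j$ is quiet at $x$, then $F_j$ vanishes on $B(x,\rho)$.}
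It suffices to show that $\hat F$ vanishes on $B(x,2\rho)$.
Take any $p$ for which $\chi_p$ is nonzero somewhere on this ball.
Then $B(x,2\rho)\subseteq U(p,2R)$.
If $p$ were fresh, then~\eqref{eq.transfer} would give
\[
k_{r_{j+1}}(x)\geq k_{\eta^2r_j}(y)>k_{r_{j-3}}(y)\geq k_{r_{j-4}}(x),
\]
contrary to quietness.
So $\Lambda=0$.
Put $x^*:=\pi(x)$ and $s:=\delta(x^*,y)\leq8R$.
If $s<100\rho$, then Lemma~\ref{lem.split}(b) and the thresholding make $a$ vanish on $B(x,2\rho)$, and we are done.
Suppose then that $s\geq100\rho$.
We will show that $s$ is a critical scale for $x$, which contradicts quietness.
After applying a group element to $x$, we may assume $\|x^*-y\|=s$.

Consider the invariant function $\psi:=\varphi_\rho*\delta(\cdot,x^*)$.
Its gradient has norm at most $1$ and is $O(d/\rho)$-Lipschitz.
We claim that $b:=\nabla\psi(y)$ satisfies
\begin{equation}
\label{eq.nogradient}
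\|\Pi b\|<\tfrac1{10}.
\end{equation}
Otherwise, append the coordinate $(\psi-\langle Qb,u\rangle)/\|\Pi b\|$ to $u$.
The derivative of the resulting invariant map has orthonormal rows at $y$, and its Lipschitz constant is $O(d/\rho)\leq1/r_{j+1}$.
By~\eqref{eq.rank}, this gives $k_{r_{j+1}}(y)\geq k+1>k_{r_j}(y)$.
But $x$ itself was an eligible center, so $y$ was chosen with $k_{r_{j+1}}(y)=k_{r_j}(y)$.
This proves~\eqref{eq.nogradient}.

At almost every point of $B(y,\rho)$, the gradient of $\delta(\cdot,x^*)$ is the unit vector that points away from the nearest point of $[x^*]$.
The distance to this nearest point lies in $[s-\rho,s+\rho]$.
Averaging, we find a convex combination $\bar x=\sum_i\theta_ig_ix^*$ with $g_i\in G$ such that
\[
\|g_ix^*-y\|\leq s+2\rho\quad\forall\,i,
\qquad
\|sb-(y-\bar x)\|\leq2\rho.
\]
By~\eqref{eq.nogradient}, it follows that $\|\Pi(\bar x-y)\|\leq s/10+2\rho$.

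Now we transfer this combination to the orbit of $x$ by putting $z:=\sum_i\theta_ig_ix$.
The points $x$, $g_ix$ and $z$ all lie in $B(y,100R)$.
Since $u(g_ix)=u(x)$ and $\pi(g_ix)=g_ix^*$, Lemma~\ref{lem.split}(a) gives
\[
g_ix-x=g_ix^*-x^*+O(\eta s).
\]
In particular, $g_ix\in B(x,3s)$ and $z-x=\bar x-x^*+O(\eta s)$.
Two more applications of Lemma~\ref{lem.split}(a) give
\[
\pi(z)-x^*=\Pi(\bar x-x^*)+O(\eta s),
\qquad
y-x^*=\Pi(y-x^*)+O(\eta s).
\]
Subtracting, we get $\|\pi(z)-y\|\leq s/5$, and so $\delta(x^*,\pi(z))\geq4s/5$.
By Lemma~\ref{lem.split}(b), $\delta(x,z)\geq s/2$.
Thus $s\in[r_{j+1},\eta r_j]$ is a critical scale for $x$, which is the desired contradiction.

\medskip
By Steps~1 and~2, $\lambda_j(x)$ increases by $O(\eta)$ at each index and is unchanged at quiet indices.
Lemma~\ref{lem.quiet} then gives
\begin{equation}
\label{eq.lambda}
\lambda_j\leq1+O(d\eta)\qquad\forall\,j.
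\end{equation}
So the construction continues for all $j$, and (L2) and (L3) hold.
It remains to prove (L4).

\medskip
\noindent
\textit{Step 3: For every $p$, we have $S+\Lambda^2\succeq(1-O(d^2\eta))I$.}
This is immediate if $p$ is fresh.
Otherwise, $j\geq1$, and $k_t(y)$ takes a constant value $k^*$ for $t\in[\eta^2r_j,r_{j-3}]$.
By~\eqref{eq.rank}, $k\leq k^*$.
We show that an earlier stage already supplied $k^*$ directions.

Let $i\geq0$ be the least index with $k_{r_{i-1}}(y)=k^*$, so that $i<j$.
We use primes for the objects from stage $i$.
Take any $p'$ with $\chi'_{p'}(y)\neq0$, and let $y'$ be its center.
By~\eqref{eq.transfer}, we have $k_{r_i}(y')\geq k^*$, and hence $k'\geq k^*$.
If $i\geq1$, then~\eqref{eq.transfer} also gives
\[
k_{r_{i-3}}(y')\leq k_{r_{i-2}}(y)<k^*.
\]
So $p'$ is fresh whether or not $i=0$.
Therefore $\operatorname{tr}(S'+\Lambda'^2)\geq k^*$.
Passing from $y'$ to a nearest point of $[y]$ changes $DF_{<i}$ and $Du'$ by $O(\eta)$, so in Hilbert--Schmidt norm,
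\begin{equation}
\label{eq.trace}
\|DF_{<i}(y)\|_{\HS}^2+\|\Lambda'Du'(y)\|_{\HS}^2\geq k^*-O(d\eta).
\end{equation}

The map $F_i$ contains the smoothing of $(\chi'_{p'}\cdot W\circ\Lambda'u')_{p'}$ as a direct summand.
Before smoothing, the derivative of this summand is almost everywhere
\[
\big(\chi'_{p'}\cdot D(W\circ\Lambda'u')\big)_{p'}+O(\eta).
\]
In the normalization of stage $i$, the main term is $O(\eta^{-5})$-Lipschitz, so smoothing at scale $\eta^{\ell-1}$ changes it by $O(\eta)$.
Since $DW$ is an isometry, it follows that
\[
\|DF_i(y)\|_{\HS}^2\geq\sum_{p'}\chi'_{p'}(y)^2\,\|\Lambda'Du'(y)\|_{\HS}^2-O(d\eta).
\]
Averaging~\eqref{eq.trace} over $p'$ now gives $\|A\|_{\HS}^2\geq k^*-O(d\eta)$.
Since $\|A\Pi\|\leq\eta$, the $k\times k$ matrix $S$ has trace at least $k-O(d\eta)$.
By~\eqref{eq.lambda}, each of its eigenvalues is at most $1+O(d\eta)$.
Each is therefore at least $1-O(d^2\eta)$.

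\medskip
\noindent
\textit{Step 4: Property (L4) holds.}
Take a $j$-good pair $x,x'$, represented so that $\|x'-x\|=\delta(x,x')=:s$.
Then $\rho\leq\eta s$ and $s\leq\eta^6$.
For any map $\Phi$, abbreviate $\Delta\Phi:=\Phi(x')-\Phi(x)$.
Fix $p$ with $\chi_p(x)\neq0$.
By~\eqref{eq.coarse}, Lemma~\ref{lem.split}(a) and Step~3,
\[
\|\Delta F_{<j}\|^2+\|\Lambda\,\Delta u\|^2\geq\|\Delta u\|^2-O(d^2\eta s^2).
\]
By the choice of $f$,
\[
\|\Delta a\|\geq\delta(\pi(x),\pi(x'))/\kappa-O(\eta s).
\]
At this scale, $W$ changes distances by a factor of $1-O(\eta)$.
Since $\kappa\geq1$, Lemma~\ref{lem.split}(b) gives
\[
\|\Delta F_{<j}\|^2+\|\Delta H_p\|^2\geq s^2/\kappa^2-O(d^2\eta s^2).
\]
We average over $p$ using~\eqref{eq.glue}, and we recall that $F_j=\hat F+O(\eta s)$.
This gives
\[
\|\Delta F_{<j}\|^2+\|\Delta F_j\|^2\geq s^2/\kappa^2-O(d^2\eta s^2)\geq(1-\epsilon)s^2/\kappa^2,
\]
where the last step uses~\eqref{eq.small}.
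\end{proof}

\section{Consequences and proof of Corollary~\ref{cor.main}}
\label{sec.cor}

\begin{proof}[Proof of Corollary~\ref{cor.main}(a)]
The inequalities follow from Theorem~\ref{thm.main}.
For finite $G$, the statement $\kappa_M\leq t$ says that for any $\lfloor M\rfloor$ points $x_i\in\R^d$, there exist $z_i\in\R^{\lfloor M\rfloor}$ with
\[
\delta(x_i,x_j)^2\leq\|z_i-z_j\|^2\leq t^2\delta(x_i,x_j)^2
\qquad\forall\,i,j.
\]
When $t$ is rational and $G$ has algebraic entries, this is a first-order sentence about the real field, and so it is decidable by Tarski's theorem.
Thus $\kappa_M$ can be approximated by bisection.
\end{proof}

For part (b), we use random Fourier features~\cite{RR} to map into a sphere, and then we take the homogeneous extension as in~\cite{CIM}.

\begin{proof}[Proof of Corollary~\ref{cor.main}(b)]
We may assume $\epsilon$ is small.
Theorem~\ref{thm.main} provides an invariant $1$-Lipschitz map $f\colon\R^d\to\R^n$ with lower Lipschitz bound $1/K$, where $K:=(1+\epsilon)c_2(\R^d/G)$.
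Draw independent standard Gaussian vectors $\gamma_1,\ldots,\gamma_N\in\R^n$, and put
\[
\Omega(z):=\tfrac1{\sqrt N}\big(e^{\mathrm{i}\langle\gamma_k,z\rangle}\big)_{k=1}^N\in\mathbb{C}^N,
\qquad
\sigma(z):=\|\Omega(z)-\Omega(0)\|.
\]
Then $\|\Omega(z)\|=1$ and $\|\Omega(z)-\Omega(z')\|=\sigma(z-z')$.
Also,
\[
\mathbb{E}\,\sigma(z)^2=2\big(1-e^{-\|z\|^2/2}\big)\geq\tau(\|z\|)^2,
\qquad
\tau(t):=\frac{t}{\sqrt{1+t^2/2}}.
\]
For some $N=O_\epsilon(n)$, two things hold with positive probability.
First, $\Omega$ is $(1+\epsilon)$-Lipschitz, by the standard bound on the norm of a Gaussian matrix.
Second, $\sigma(z)\geq(1-\epsilon)\tau(\|z\|)$ on an $\epsilon^2$-net of $\{\epsilon\leq\|z\|\leq2\}$, by Hoeffding's inequality and a union bound.
Together, they give
\[
\sigma(z)\geq(1-O(\epsilon))\,\tau(\|z\|)
\]
on this annulus.
The same bound holds for $0<\|z\|<\epsilon$, since $\sigma(z)\geq\sigma(kz)/k$ and we may choose $k\in\mathbb{N}$ with $k\|z\|\in[\epsilon,2\epsilon]$.

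For unit vectors $x,y\in\R^d$, we have $\delta(x,y)\leq2$.
Since $\tau$ is increasing, it follows that
\[
\frac{1-O(\epsilon)}{\sqrt{K^2+2}}\,\delta(x,y)
\leq\|\Omega(f(x))-\Omega(f(y))\|
\leq(1+\epsilon)\,\delta(x,y).
\]
Define $h(tx):=t\,\Omega(f(x))$ for $t\geq0$ and unit $x$.
Then for $s,t\geq0$,
\begin{align*}
\|h(sx)-h(ty)\|^2&=(s-t)^2+st\,\|\Omega(f(x))-\Omega(f(y))\|^2,\\
\delta(sx,ty)^2&=(s-t)^2+st\,\delta(x,y)^2.
\end{align*}
Hence $\dist(h^\downarrow)\leq(1+O(\epsilon))\sqrt{K^2+2}$, and it remains only to rescale $\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ART}
I.~Agarwal, O.~Regev, Y.~Tang,
Nearly optimal embeddings of flat tori,
APPROX/RANDOM 2020.

\bibitem{AS}
N.~Alon, J.~H.~Spencer,
The Probabilistic Method, 4th ed.,
Wiley, 2016.

\bibitem{BT}
R.~Balan, E.~Tsoukanis,
G-invariant representations using coorbits: Bi-Lipschitz properties,
arXiv:2308.11784.

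\bibitem{BRS}
Y.~Bartal, B.~Recht, L.~J.~Schulman,
Dimensionality reduction: Beyond the Johnson--Lindenstrauss bound,
SODA 2011.

\bibitem{BDMQV}
B.~Blum-Smith, H.~Derksen, D.~G.~Mixon, Y.~Qaddura, B.~Vose,
Estimating the Euclidean distortion of an orbit space,
arXiv:2506.04425.

\bibitem{Bou}
J.~Bourgain,
On Lipschitz embedding of finite metric spaces in Hilbert space,
Israel J.\ Math.\ 52 (1985).

\bibitem{CIM}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon,
Towards a bilipschitz invariant theory,
Appl.\ Comput.\ Harmon.\ Anal.\ 72 (2024).

\bibitem{CIMP}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, D.~Packer,
Group-invariant max filtering,
arXiv:2205.14039.

\bibitem{CIMW}
J.~Cahill, J.~W.~Iverson, D.~G.~Mixon, N.~Willey,
Approximation theorems in bilipschitz invariant theory,
arXiv:2603.23643.

\bibitem{CN}
J.~Cheeger, A.~Naber,
Lower bounds on Ricci curvature and quantitative behavior of singular sets,
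Invent.\ Math.\ 191 (2013).

\bibitem{DWTLB}
N.~Dym, M.~Wellershoff, E.~Tsoukanis, D.~Levy, R.~Balan,
Quantitative bounds for sorting-based permutation-invariant embeddings,
arXiv:2510.22186.

\bibitem{EB}
S.~Eriksson-Bique,
Quantitative bi-Lipschitz embeddings of bounded-curvature manifolds and orbifolds,
Geom.\ Topol.\ 22 (2018).

\bibitem{GK}
L.-A.~Gottlieb, R.~Krauthgamer,
A nonlinear approach to dimension reduction,
Discrete Comput.\ Geom.\ 54 (2015).

\bibitem{Gro}
M.~Gromov,
Curvature, diameter and Betti numbers,
Comment.\ Math.\ Helv.\ 56 (1981).

\bibitem{HLVZ}
A.~Heimendahl, M.~L\"ucke, F.~Vallentin, M.~C.~Zimmermann,
A semidefinite program for least distortion embeddings of flat tori into Hilbert spaces,
preprint, 2022.

\bibitem{JL}
W.~B.~Johnson, J.~Lindenstrauss,
Extensions of Lipschitz mappings into a Hilbert space,
Contemp.\ Math.\ 26 (1984).

\bibitem{LP}
U.~Lang, C.~Plaut,
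Bilipschitz embeddings of metric spaces into space forms,
Geom.\ Dedicata 87 (2001).

\bibitem{NN}
A.~Naor, O.~Neiman,
Assouad's theorem with dimension independent of the snowflaking,
Rev.\ Mat.\ Iberoam.\ 28 (2012).

\bibitem{Nash}
J.~Nash,
$C^1$ isometric imbeddings,
Ann.\ of Math.\ 60 (1954).

\bibitem{OAI}
OpenAI,
A doubling Hilbert subset with no finite-dimensional bi-Lipschitz embedding,
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{RR}
A.~Rahimi, B.~Recht,
Random features for large-scale kernel machines,
NIPS 2007.

\bibitem{Tao}
T.~Tao,
Embedding the Heisenberg group into a bounded-dimensional Euclidean space with optimal distortion,
Rev.\ Mat.\ Iberoam.\ 37 (2021).

\end{thebibliography}

\end{document}
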